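\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\Lp}{L^p(X,m)}
\newcommand{\Lppos}{L^p_+(X,m)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}

\begin{document}

\title[Blow-up by induction]{Blow-up by induction for an abstract semilinear
heat equation with convex source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of the blow-up criterion of Lenz, Schmidt and Zimmermann
for nonnegative mild solutions of $u' = Lu + f(u)$, where $L$ generates a
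sub-Markovian semigroup on an $L^p$ space and $f$ is a convex source with
$\int_1^\infty 1/f < \infty$. The usual differential inequality is replaced by
an induction which raises a lower bound by a fixed amount in each step.
Nothing is differentiated, and convexity enters through one supporting line per
step. The proof is self-contained and yields the criterion in its original
generality, with the sharp threshold.
\end{abstract}

\maketitle

\section{Introduction}

Imagine a body which produces heat faster the hotter it is. Unless conduction
spreads this heat quickly enough, the temperature becomes infinite in finite
time. An abstract model for the temperature $u$ is
\[ u' = Lu + f(u), \qquad u(0) = a \geq 0 , \]
where the diffusion $L$ generates a semigroup $S$ and the reaction $f$ is a
convex function. Acting alone, the diffusion would turn $a$ into $S(T)a$ by
time $T$. Acting alone, the reaction would drive the temperature from $r$ to
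infinity in the time $F(r) = \int_r^\infty 1/f$. One would like to detect
blow-up by comparing these two quantities.

Results of this kind start with Fujita, who treated the Laplacian on $\IR^N$,
first with a power source \cite{Fuj66} and then with a convex one
\cite{Fuj70}. For powers, Weissler \cite{Wei80,Wei81} showed that the existence
of a nonnegative solution forces an upper bound on $S(T)a$. Lenz, Schmidt and
Zimmermann \cite[Theorem 4.1]{LSZ} proved a criterion for every strongly
continuous sub-Markovian semigroup on an $L^p$ space: no mild solution exists
on $[0,T]$ if some mean value of $S(T)a$ exceeds $F^{-1}(T)$. They assume
neither symmetry nor an integral kernel.

Their proof shows that a mean value $j(t)$ of $S(T-t)u(t)$ satisfies
$j' \geq f(j)$ and then integrates this inequality. As $u$ need not be
differentiable and $S$ need not have a kernel, it draws on Lebesgue's
differentiation theorem for Bochner integrals, Haase's Jensen inequality for
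positive operators \cite{Haa07}, the classical Jensen inequality, and the chain
rule \cite{SV69} and fundamental theorem of calculus for absolutely continuous
functions.

The related proofs known to us also pass through a differential inequality.
Biler's argument \cite{Bil} is short, but concerns classical solutions and
convolution semigroups. Carhuas-Torre, Castillo and Loayza
\cite[Section 2]{CCL} use the Dirichlet heat kernel of a domain and
differentiate at a fixed point of space. Time-dependent sources were recently
treated by Castillo, Freire and Loayza \cite{CFL}, who follow the proof in
\cite{LSZ} but differentiate only the scalar function $j$, and by Meglioli and
Punzo \cite{MP}, who work with heat kernels and bounded solutions.

The aim of this note is to prove the theorem of \cite{LSZ} with none of the
tools listed above. Suppose that $S(T-t)u(t)$ has reached a constant level $r$
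on a set $A$. A supporting line of $f$ at $r$ shows that it will have reached
the level $r+\delta$ on $A$ after a further time $\delta/f(r)$. The hypothesis
guarantees that these waiting times add up to at most $T$. Hence $u(T)$ is
infinite on $A$.

The individual ingredients are old. The function $S(T-t)u(t)$ goes back to
Fujita's method, and we use it in the form given in \cite{LSZ}. Supporting
lines are the textbook route to Jensen's inequality, of which
Lemma~\ref{lem_level} below is a weak form. The steps from level to level are
those of Euler's method, and estimating a blow-up time by adding up the lengths
of such steps is a familiar device (see e.g.\ \cite{YZ} for lower bounds). Our
contribution is the observation that these steps can be carried out directly in
the order of $L^p$, on one fixed set, and that they give the sharp threshold.

Section~\ref{sec_prelim} fixes the setting, which is that of \cite{LSZ}.
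Section~\ref{sec_main} contains the theorem, its proof, and the two pointwise
versions used in applications.

\section{Preliminaries}
\label{sec_prelim}

Throughout, $(X,m)$ is a $\sigma$-finite measure space and $1 \leq p < \infty$.
Inequalities between functions on $X$ are understood $m$-almost everywhere,
$\Lppos$ is the cone of nonnegative elements of $\Lp$, and $\one_A$ is the
indicator function of $A$. We fix a strongly continuous semigroup
$S = (S(t))_{t \geq 0}$ of bounded linear operators on $\Lp$ with generator
$L$. It is assumed to be \emph{sub-Markovian}: for $\phi \in \Lp$, the bounds
$0 \leq \phi \leq 1$ imply $0 \leq S(t)\phi \leq 1$.

The \emph{source term} is a function $f \colon [0,\infty) \to [0,\infty)$ such
that
\begin{enumerate}
 \item[(f1)] $f$ is continuous and convex,
 \item[(f2)] $f(0) = 0$ and $f(s) > 0$ for $s > 0$,
 \item[(f3)] $F(r) := \int_r^\infty \frac{1}{f(s)} \diff s$ is finite for
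 $r = 1$, and hence for all $r > 0$.
\end{enumerate}
We write $f(\phi)$ for $f \circ \phi$ and put
$D(f) := \{ \phi \in \Lppos : f(\phi) \in \Lp \}$. Two direct consequences of
these assumptions will be needed.

\begin{lemma} \label{lem_basic}
 \leavevmode
 \begin{enumerate}
  \item[(i)] The operators $S(t)$ preserve order. If $\psi \in \Lp$ and
  $\psi \leq b$ for a constant $b \geq 0$, then $S(t)\psi \leq b$.
  \item[(ii)] The function $f$ is nondecreasing, and $F$ maps $(0,\infty)$
  bijectively onto itself.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (i) For $\phi \in \Lppos$, scaling gives $S(t)\min\{\phi,n\} \geq 0$, and
 letting $n \to \infty$ gives $S(t)\phi \geq 0$. This proves the first claim
 and the case $b = 0$. If $b > 0$, then
 $S(t)\psi \leq b\,S(t)(\psi^+/b) \leq b$.

 (ii) By (f1) and (f2), we have $f(s) \leq (s/r) f(r)$ for $0 < s \leq r$.
 Thus $f$ is nondecreasing and $F(0+) = \infty$. Moreover, $F$ is continuous
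 and decreases strictly to $0$.
\end{proof}

For $a \in \Lppos$, we study the problem
\begin{equation} \label{eq_ivp} \tag{IVP}
 u' = Lu + f(u), \qquad u(0) = a, \qquad u \geq 0 .
\end{equation}

\begin{definition}[Mild solution]
 Let $I \subseteq [0,\infty)$ be an interval containing $0$. We call
 $u \colon I \to \Lppos$ a \emph{mild solution of \eqref{eq_ivp} in $I$} if
 $u(0) = a$ and, for each positive $t \in I$, we have $u(t) \in D(f)$,
 $f \circ u \in L^1((0,t];\Lp)$ and
 \begin{equation} \label{eq_ie} \tag{IE}
  u(t) = S(t)a + \int_0^t S(t-s) f(u(s)) \diff s .
 \end{equation}
 It is \emph{global} if $I = [0,\infty)$.
\end{definition}

The integral in \eqref{eq_ie} is a Bochner integral in $\Lp$. Such integrals
commute with bounded linear maps. They also preserve order, as one sees by
applying the functionals $\phi \mapsto \int_B \phi \diff m$ with
$m(B) < \infty$.

\section{Non-existence of global solutions}
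\label{sec_main}

\subsection{Measurable setting}

Here is the result to be proved.

\begin{theorem}[{Lenz, Schmidt, Zimmermann \cite[Theorem 4.1]{LSZ}}]
 \label{thm_main}
 Let $a \in \Lppos$ and $T > 0$. Suppose that
 \[ \mu := \frac{1}{m(G)} \int_G S(T)a \diff m > F^{-1}(T) \]
 for some measurable $G \subseteq X$ with $0 < m(G) < \infty$. Then
 \eqref{eq_ivp} has no mild solution in $[0,T]$. In particular, every mild
 solution has existence time at most $T$, and none is global.
\end{theorem}

\begin{remark}
 The threshold cannot be lowered. If $X$ is a single point, $L = 0$ and
 $0 < a < F^{-1}(T)$, then $u(t) = F^{-1}(F(a)-t)$ is a solution in $[0,T]$.
\end{remark}

We prepare the proof with one lemma.

\begin{lemma} \label{lem_level}
 Let $\phi \in D(f)$, $t \geq 0$, $r > 0$, and let $A \subseteq X$ be
 measurable. Then
 \[ S(t)\phi \geq r \one_A \quad \text{implies} \quad
    S(t)f(\phi) \geq f(r) \one_A . \]
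\end{lemma}

\begin{proof}
 Let $s \mapsto ks - b$ be a supporting line of $f$ at $r$, that is,
 $ks - b \leq f(s)$ for all $s \geq 0$ and $kr - b = f(r)$. Taking $s = 0$
 shows that $b \geq 0$, and so $k = (f(r)+b)/r > 0$. Since
 $k\phi - f(\phi) \leq b$, Lemma~\ref{lem_basic}~(i) gives
 \[ S(t)f(\phi) \geq k S(t)\phi - b . \]
 On $A$, the right side is at least $kr - b = f(r)$. Outside $A$, the claim is
 just $S(t)f(\phi) \geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
 Suppose that $u$ is a mild solution in $[0,T]$ and put $J(t) := S(T-t)u(t)$.
 Applying $S(T-t)$ to \eqref{eq_ie} gives
 \begin{equation} \label{eq_J}
  J(t) = S(T)a + \int_0^t S(T-s) f(u(s)) \diff s , \qquad 0 \leq t \leq T .
 \end{equation}
 The integrand is nonnegative, so $J$ is nondecreasing.

 A function cannot lie strictly below its mean almost everywhere. Hence the set
 $A := \{ x \in G : S(T)a(x) \geq \mu \}$ has positive and finite measure.
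 With $\delta := \mu - F^{-1}(T) > 0$, define levels and times by
 \[ r_n := F^{-1}(T) + n\delta , \qquad
    t_n := \int_{r_0}^{r_n} \frac{1}{f(s)} \diff s , \qquad n \geq 0 . \]
 Then $0 = t_0 < t_1 < \dots < F(r_0) = T$. As $f$ is nondecreasing, we also
 have $t_{n+1} - t_n \geq \delta / f(r_{n+1})$. We claim that, for all
 $n \geq 0$,
 \begin{equation} \label{eq_claim}
  J(t_n) \geq r_{n+1} \one_A .
 \end{equation}

 For $n = 0$, this holds because $J(0) = S(T)a \geq \mu \one_A$ and
 $r_1 = \mu$. Assume it for some $n$. For $s \in (t_n, t_{n+1}]$ we then have
 $S(T-s)u(s) = J(s) \geq r_{n+1}\one_A$, so Lemma~\ref{lem_level} yields
 $S(T-s)f(u(s)) \geq f(r_{n+1})\one_A$. By \eqref{eq_J},
 \[ J(t_{n+1}) \geq J(t_n) + (t_{n+1}-t_n) f(r_{n+1}) \one_A
    \geq (r_{n+1} + \delta) \one_A = r_{n+2} \one_A , \]
 which completes the induction.

 Consequently, $u(T) = J(T) \geq J(t_n) \geq r_{n+1}\one_A$ for every $n$.
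 Since $r_n \to \infty$ and $m(A) > 0$, this contradicts $u(T) \in \Lp$.
\end{proof}

\begin{remarks}
 (a) The inequality $f(S(t)\phi) \leq S(t)f(\phi)$ used in \cite{LSZ}
 corresponds to a supporting line that varies with the point of $X$. One line
 suffices here because the levels $r_n$ are constants. Also, every inequality
 in the induction is one between elements of $\Lp$, so there is no need to
 choose representatives of $u$ or $J$ on $[0,T] \times X$.

 (b) The criteria in \cite{CFL,MP} allow equality at the threshold. Finitely
 many steps of the same induction cover this case. Let $\mu = F^{-1}(T)$, let
 $u$ and $A$ be as above, and let $R > \mu$. As $\int_\mu^R 1/f < T$, we can
 choose an integer $M$ so large that $\delta := (R-\mu)/M$ satisfies
 $\delta < \mu$ and $\int_{\mu-\delta}^R 1/f < T$. With the levels
 $r_n := \mu + (n-1)\delta$ we have $t_M < T$, so \eqref{eq_claim} holds for
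 $n \leq M$. This gives $u(T) \geq R\one_A$ for every $R > \mu$, which is again
 impossible.
\end{remarks}

The applications to manifolds, graphs and metric measure spaces in
\cite[Section 5]{LSZ} use the theorem through the following pointwise version,
also stated there.

\begin{corollary} \label{cor_pointwise}
 Let $a \in \Lppos$ and $T > 0$. If $S(T)a > F^{-1}(T)$ on a set of positive
 measure, then \eqref{eq_ivp} has no mild solution in $[0,T]$.
\end{corollary}

\begin{proof}
 By $\sigma$-finiteness, this set has a subset $G$ with $0 < m(G) < \infty$,
 to which Theorem~\ref{thm_main} applies.
\end{proof}

\subsection{Topological setting}

For the third version of the criterion in \cite{LSZ}, suppose in addition that
$X$ is a Hausdorff space and that $m$ is a Borel measure which is positive on
every non-empty open set.

\begin{corollary} \label{cor_continuous}
 Let $a \in \Lppos$ and $T > 0$. If $S(T)a$ is continuous and exceeds
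 $F^{-1}(T)$ at some point, then \eqref{eq_ivp} has no mild solution in
 $[0,T]$.
\end{corollary}

\begin{proof}
 The set $\{ S(T)a > F^{-1}(T) \}$ is open and non-empty, so
 Corollary~\ref{cor_pointwise} applies.
\end{proof}

\begin{example}
 Take the Laplacian on $\IR^N$ and $f(s) = s^{1+\alpha}$ with $\alpha > 0$, so
 that $F^{-1}(T) = (\alpha T)^{-1/\alpha}$. For nontrivial $a \geq 0$, monotone
 convergence gives $(4\pi T)^{N/2} S(T)a(0) \to \int a \in (0,\infty]$ as
 $T \to \infty$. If $\alpha N < 2$, then Corollary~\ref{cor_continuous} applies
 for large $T$, and we recover the blow-up range found by Fujita \cite{Fuj66}.
\end{example}

\begin{thebibliography}{CCL22}

\bibitem[Bil18]{Bil}
P.~Biler, \emph{Blowup of solutions for nonlinear nonlocal heat equations},
arXiv:1807.03569 (2018).

\bibitem[CCL22]{CCL}
B.~Carhuas-Torre, R.~Castillo, and M.~Loayza, \emph{On a second critical value
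for the local existence of solutions in Lebesgue spaces}, arXiv:2207.10182
(2022).

\bibitem[CFL26]{CFL}
R.~Castillo, R.~Freire, and M.~Loayza, \emph{Global and nonglobal solutions for
an abstract semilinear heat equation}, arXiv:2610.04550 (2026).

\bibitem[Fuj66]{Fuj66}
H.~Fujita, \emph{On the blowing up of solutions of the Cauchy problem for
$u_t = \Delta u + u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{13}
(1966), 109--124.

\bibitem[Fuj70]{Fuj70}
H.~Fujita, \emph{On some nonexistence and nonuniqueness theorems for nonlinear
parabolic equations}, Nonlinear Functional Analysis, Proc. Sympos. Pure Math.
\textbf{18}, Part 1, Amer. Math. Soc., 1970, 105--113.

\bibitem[Haa07]{Haa07}
M.~Haase, \emph{Convexity inequalities for positive operators}, Positivity
\textbf{11} (2007), 57--68.

\bibitem[LSZ21]{LSZ}
D.~Lenz, M.~Schmidt, and I.~Zimmermann, \emph{Blow-up of nonnegative solutions
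of an abstract semilinear heat equation with convex source}, arXiv:2108.11291
(2021).

\bibitem[MP26]{MP}
G.~Meglioli and F.~Punzo, \emph{Semigroup criteria for blow-up and global
existence of semilinear heat equations on metric measure spaces},
arXiv:2610.01588 (2026).

\bibitem[SV69]{SV69}
J.~Serrin and D.~E. Varberg, \emph{A general chain rule for derivatives and the
change of variables formula for the Lebesgue integral}, Amer. Math. Monthly
\textbf{76} (1969), 514--520.

\bibitem[Wei80]{Wei80}
F.~B. Weissler, \emph{Local existence and nonexistence for semilinear parabolic
equations in $L^p$}, Indiana Univ. Math. J. \textbf{29} (1980), 79--102.

\bibitem[Wei81]{Wei81}
F.~B. Weissler, \emph{Existence and non-existence of global solutions for a
semilinear heat equation}, Israel J. Math. \textbf{38} (1981), 29--40.

\bibitem[YZ16]{YZ}
X.~Yang and Z.~Zhou, \emph{Lower bounds for the blow-up time of the heat
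equation in convex domains with local nonlinear boundary conditions},
arXiv:1611.00823 (2016).

\end{thebibliography}

\end{document}
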